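\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Acyclic edge colourings of graphs with girth at least nine:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge colouring is acyclic if no cycle uses only two colours. Cai, Perarnau, Reed and Watts proved that $(1+\eps)\Delta$ colours suffice for such a colouring when the maximum degree $\Delta$ and the girth are both large in terms of $\eps$. We give a short proof of their theorem, which also shows that girth $9$ is enough for every $\eps>0$.
\end{abstract}

\section{Introduction}

A cycle in a properly edge-coloured graph is \emph{bicoloured} if its edges receive only two colours, and a proper edge colouring with no bicoloured cycle is \emph{acyclic}. The least number of colours in an acyclic edge colouring of a finite simple graph $G$ is its \emph{acyclic chromatic index} $a'(G)$.

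Vizing's theorem~\cite{Viz} states that a graph with maximum degree $\Delta$ has a proper edge colouring with $\Delta+1$ colours. A conjecture of Fiam\v{c}\'{\i}k~\cite{Fia} and of Alon, Sudakov and Zaks~\cite{ASZ} asserts that $a'(G)\le\Delta+2$. The first linear bound is due to Alon, McDiarmid and Reed~\cite{AMR}. Later improvements include the bound $4(\Delta-1)$ of Esperet and Parreau~\cite{EP} and the recent bound $\lceil 3.142(\Delta-1)\rceil+1$ of Kirousis, Livieratos and Singh~\cite{KLS}.

More is known when the girth is large. The conjecture holds for girth at least $c\Delta\log\Delta$, where $c$ is an absolute constant~\cite{ASZ}. Muthu, Narayanan and Subramanian~\cite{MNS} showed that $(1+\eps)\Delta+o(\Delta)$ colours suffice for girth at least $c(\eps)\log\Delta$. For girth depending only on $\eps$, Bernshteyn~\cite{B1} obtained $(2+\eps)\Delta+o(\Delta)$.

Cai, Perarnau, Reed and Watts~\cite{CPRW} then proved that $a'(G)\le(1+\eps)\Delta$ whenever $\Delta\ge\Delta_0(\eps)$ and the girth is at least $g(\eps)$. They run an iterative random colouring procedure, and follow through every round both the lists of available colours and the cycles that might still become bicoloured. Their argument takes $g(\eps)=\eps^{-O(1)}$, and they suggest that a different method would be needed to make the girth independent of $\eps$.

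We give a short proof of their theorem, with $g(\eps)=9$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $\Delta_0=\Delta_0(\eps)$ such that every graph $G$ with maximum degree $\Delta\ge\Delta_0$ and girth at least $9$ satisfies
\[
a'(G)\le(1+\eps)\Delta .
\]
\end{thm}

The proof has no iterative procedure. We label the vertices with random residues modulo a prime $p$, and sort the edges into $p$ classes by the sum of the labels at their ends. A cycle that alternates between two classes has length at least $2p$, for a purely arithmetic reason. Hence the classes can be coloured separately, and they have such small degree that Vizing's theorem and a random recolouring deal with each of them. A second use of the same recolouring removes the long bicoloured cycles that remain.

The ingredients come from earlier work. Splitting a graph by means of a random labelling modulo a prime is the device in Alon's proof of the asymptotic linear arboricity conjecture~\cite{Alo}, as presented in~\cite[Section~5.5]{AS}. There, differences of labels make the directed cycles \emph{within} a class long. Colouring an edge by the sum of its ends is the classical way to factorise $K_p$ and $K_{p,p}$, whose relevance to acyclic colouring is well known (see~\cite{AMR,ASZ}). Breaking long cycles by random recolouring goes back to~\cite{ASZ,MNS}, and our Lemma~\ref{lem:recolour} is, apart from its constants, a special case of Bernshteyn's lemma in~\cite[Section~4.2]{B1}. Our contribution is to use the sum labelling to reduce the problem to graphs in which that lemma can be applied to a Vizing colouring. We prove everything we use, except for Vizing's theorem, Chernoff's inequality and Bertrand's postulate.

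As in~\cite{CPRW}, an additive constant covers small degrees.

\begin{cor}
For every $\eps>0$ there is a constant $C=C(\eps)$ such that $a'(G)\le(1+\eps)\Delta+C$ for every graph $G$ with maximum degree $\Delta$ and girth at least $9$.
\end{cor}

Indeed, if $\Delta<\Delta_0$, then $C=2\Delta_0^2$ colours suffice to colour greedily so that edges which meet, or are joined by an edge, get different colours. Such a colouring is acyclic.

We know of no earlier proof of the bound $(1+o(1))\Delta$ under an absolute bound on the girth. It is remarked in~\cite{CPRW} that their method adapts to list colouring; we make no such claim for ours.

\section{A form of the local lemma}\label{sec:local}

Both of our random choices are analysed with the following special case of Bernshteyn's Local Cut Lemma~\cite[Theorem~3.1]{B2}. We include a direct proof, by the kind of induction used in Rosenfeld's counting method~\cite{Ros}.

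\begin{prop}\label{prop:local}
Let $(X_i)_{i\in I}$ be finitely many independent random variables. Consider a finite family of bad events, where each bad event $A$ is determined by the variables indexed by a non-empty set $S(A)\subseteq I$, called its support. Suppose that $\beta>1$ and that
\[
\sum_{A:\ i\in S(A)}\beta^{|S(A)|}\Pr(A)\le\beta-1\qquad\text{for every } i\in I .
\]
Then, with positive probability, no bad event occurs.
\end{prop}

\begin{proof}
For $J\subseteq I$, let $z(J)$ be the probability that no bad event with support contained in $J$ occurs. We show by induction on $|J|$ that $z(J)\ge z(J\setminus\{i\})/\beta$ for all $i\in J$. Since $z(\emptyset)=1$, this gives $z(I)>0$.

If an outcome is counted by $z(J\setminus\{i\})$ but not by $z(J)$, then some bad event $A$ with $i\in S(A)\subseteq J$ occurs, while none with support contained in $J\setminus S(A)$ does. For a given $A$ these two events are independent. Moreover, $|S(A)|-1$ applications of the induction hypothesis give $z(J\setminus S(A))\le\beta^{|S(A)|-1}z(J\setminus\{i\})$. Therefore
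\[
z(J\setminus\{i\})-z(J)\le\sum_{A:\ i\in S(A)\subseteq J}\Pr(A)\,z(J\setminus S(A))\le\frac{\beta-1}{\beta}\,z(J\setminus\{i\}),
\]
which rearranges to the required inequality.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We fix $0<\eps\le1/4$ and prove that $a'(G)\le(1+6\eps)\Delta$ for large $\Delta$, which is enough. Logarithms are natural, and asymptotic notation refers to $\Delta\to\infty$. The girth is used only through the following fact:
\begin{equation}\label{eq:girth}
\text{any two vertices are joined by at most one path of length $4$.}
\end{equation}
It holds because the union of two such paths would contain a cycle of length at most $8$.

There are two lemmas. The first splits the graph into pieces of small degree.

\begin{lem}\label{lem:split}
Let $\Delta$ be sufficiently large in terms of $\eps$, and let $p$ be a prime with $\Delta/\log^2\Delta\le p\le2\Delta/\log^2\Delta$. Every graph $G$ with maximum degree $\Delta$ and girth at least $9$ is the union of edge-disjoint subgraphs $G_i$, $i\in\Z_p$, such that
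\begin{enumerate}[({A}.1)]
\item every $G_i$ has maximum degree at most $(1+\eps)\Delta/p$,
\item every even cycle in a single $G_i$ has length greater than $\sqrt{\log\Delta}$, and
\item for $i\ne j$, every cycle whose edges alternate between $G_i$ and $G_j$ has length at least $2p$.
\end{enumerate}
\end{lem}

The second says that long bicoloured cycles can be removed with few extra colours.

\begin{lem}\label{lem:recolour}
Let $\Delta\ge400/\eps$ be an integer, and let $G$ have maximum degree at most $\Delta$ and girth at least $9$. Suppose that $G$ has a proper edge colouring with $N\le2\Delta$ colours in which every bicoloured cycle has length at least $(80/\eps)\log\Delta$. Then $a'(G)\le N+\lceil\eps\Delta\rceil$.
\end{lem}

We apply Lemma~\ref{lem:recolour} twice. Each $G_i$ has degree $O(\log^2\Delta)$, so for $G_i$ the lemma only asks us to exclude bicoloured cycles of length $O(\log\log\Delta)$. By (A.2), a Vizing colouring does this. After colouring the $G_i$ acyclically with disjoint sets of colours, (A.3) lets us apply the lemma to $G$ itself. The lemmas are proved in Sections~\ref{sec:split} and~\ref{sec:recolour}, and the colours are counted at the end of Section~\ref{sec:recolour}.

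\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Give the vertices independent uniformly random labels $x(v)\in\Z_p$, and let $G_i$ consist of the edges $uv$ with $x(u)+x(v)=i$.

Property (A.3) holds for every labelling. If a cycle $C$ of length $2k$ alternates between $G_i$ and $G_j$, then its edges in $G_i$ form a perfect matching of $C$, and so do its edges in $G_j$. Hence
\[
ki=\sum_{v\in V(C)}x(v)=kj\qquad\text{in }\Z_p .
\]
As $i\ne j$ and $p$ is prime, $p$ divides $k$.

For the other two properties, put $\mu=\Delta/p$ and $L=\sqrt{\log\Delta}$, so that $\frac12\log^2\Delta\le\mu\le\log^2\Delta$. We use two kinds of bad events.

For a non-isolated vertex $v$ and $i\in\Z_p$, let $A_{v,i}$ be the event that more than $(1+\eps)\mu$ neighbours of $v$ have label $i$. Its support is the neighbourhood of $v$. Chernoff's inequality (see~\cite[Chapter~5]{MR}) states that a binomial variable with mean $\mu$ exceeds $(1+\eps)\mu$ with probability at most $e^{-\eps^2\mu/3}$. Comparing with $\mathrm{Bin}(\Delta,1/p)$, we get $\Pr(A_{v,i})\le e^{-\eps^2\mu/3}\le\Delta^{-4}$ for large $\Delta$. Each vertex lies in the support of at most $\Delta p\le\Delta^2$ of these events.

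For a cycle $C$ of even length $2k\le L$, let $B_C$ be the event that $C$ lies in a single $G_i$. Its support is $V(C)$. When $B_C$ occurs, the labels of two consecutive vertices of $C$ determine all the others, so $\Pr(B_C)\le p^{2-2k}$. By~\eqref{eq:girth}, a cycle of length $2k$ starting at a given vertex is determined by its first $2k-4$ edges. Thus each vertex lies on at most $\Delta^{2k-4}$ such cycles.

It follows that the bad events whose support contains a given vertex have total probability at most
\[
\Delta^{-2}+\sum_{5\le k\le L/2}\Delta^{2k-4}p^{2-2k}
=\Delta^{-2}\Bigl(1+\sum_{5\le k\le L/2}\mu^{2k-2}\Bigr)
\le\Delta^{-2}\bigl(1+L\mu^L\bigr)=\Delta^{-2+o(1)},
\]
since $\log(\mu^L)\le2\sqrt{\log\Delta}\,\log\log\Delta=o(\log\Delta)$. Take $\beta=1+1/\Delta$. Every support has size at most $\Delta$, so $\beta^{|S(A)|}\le3$ for every bad event $A$. For large $\Delta$ we have $3\Delta^{-2+o(1)}\le\beta-1$, and Proposition~\ref{prop:local} gives a labelling for which no bad event occurs.

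This labelling satisfies (A.2). It also satisfies (A.1), because the neighbours of $v$ in $G_i$ all have label $i-x(v)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:recolour}}\label{sec:recolour}

\begin{proof}[Proof of Lemma~\ref{lem:recolour}]
Call the $N$ given colours \emph{old}, and take $\lceil\eps\Delta\rceil$ \emph{new} colours. There are at most $3\Delta$ colours in all. Put $\delta=\eps/40$ and $\beta=1+\delta\le2$. Independently, each edge keeps its colour with probability $1-2\delta$, and otherwise receives a uniformly random new colour.

For an edge $f$ and a colour $c$, let $w(f,c)=\beta\Pr(f\text{ ends with colour }c)$. Then
\[
w(f,c)\le\frac{4\delta}{\eps\Delta}=\frac1{10\Delta}\quad\text{if $c$ is new},
\qquad
w(f,c)\le(1+\delta)(1-2\delta)\le1-\delta\quad\text{if $c$ is old}.
\]
For an old colour $c$, at most one edge $f$ at each vertex has $w(f,c)>0$. Hence, for every vertex $v$,
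\begin{equation}\label{eq:step}
\sum_{f\ni v}w(f,c)\le
\begin{cases}1/10&\text{if $c$ is new},\\ 1&\text{if $c$ is old}.\end{cases}
\end{equation}

Each bad event $A$ will prescribe a colour $c_f$ for every edge $f$ in its support. Its \emph{weight} $\beta^{|S(A)|}\Pr(A)$ is then the product of the numbers $w(f,c_f)$. There are three types. For each, we bound the total weight of the events whose support contains a fixed edge $e$.

\medskip\noindent
\emph{Type 1: two adjacent edges receive the same new colour.} The sum of $w(e,c)$ over the new colours $c$ is $2\delta\beta\le4\delta$. Applying~\eqref{eq:step} at both ends of $e$, the total weight is at most $4\delta\cdot2/10=4\delta/5$.

\medskip\noindent
\emph{Type 2: a bicoloured cycle of the given colouring keeps all its colours.} At most $\Delta$ such cycles contain $e$, since each is determined by its next edge at a fixed end of $e$. Each has length at least $(2/\delta)\log\Delta$, and so has weight at most $(1-\delta)^{(2/\delta)\log\Delta}\le\Delta^{-2}$. The total weight is at most $1/\Delta$.

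\medskip\noindent
\emph{Type 3: an even cycle is coloured alternately $c$ and $d$, where $c\ne d$ and at least one of them is new.} Fix a direction of $e$, and write the cycle as $e=e_1,e_2,\dots,e_{2k}$ in that direction, with $e$ coloured $c$. Here $k\ge5$. Given $k$, $c$ and $d$, we sum over the choices of $e_2,\dots,e_{2k-4}$, one edge at a time. At least $k-3$ of these edges have a new colour, so by~\eqref{eq:step} they contribute a factor of at most $10^{3-k}$. By~\eqref{eq:girth}, there is then at most one choice for the last four edges. At least two of those have a new colour, so they contribute a factor of at most $(10\Delta)^{-2}$. Since $\sum_c w(e,c)=\beta\le2$ and there are at most $3\Delta$ choices of $d$, the total weight is at most
\[
2\cdot3\Delta\cdot(10\Delta)^{-2}\sum_{k\ge5}10^{3-k}\le\frac1\Delta .
\]

As $\Delta\ge400/\eps=10/\delta$, the three bounds add up to at most $4\delta/5+2/\Delta\le\delta=\beta-1$. By Proposition~\ref{prop:local}, some outcome avoids all the bad events. The resulting colouring is proper, because the given colouring was proper and no event of type~1 occurs. It is acyclic, because no event of type~2 or~3 occurs.
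\end{proof}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be large in terms of $\eps$. Bertrand's postulate gives a prime $p$ with $\Delta/\log^2\Delta\le p\le2\Delta/\log^2\Delta$. Take the subgraphs $G_i$ from Lemma~\ref{lem:split}, and put $D=\lfloor(1+\eps)\Delta/p\rfloor$, so that $400/\eps\le D\le2\log^2\Delta$.

By (A.1) and Vizing's theorem, each $G_i$ has a proper edge colouring with $D+1$ colours. A bicoloured cycle is even, so by (A.2) its length exceeds $\sqrt{\log\Delta}\ge(80/\eps)\log D$. Lemma~\ref{lem:recolour}, with $D$ in place of $\Delta$, gives
\[
a'(G_i)\le D+1+\lceil\eps D\rceil\le(1+2\eps)D .
\]

Colour the graphs $G_i$ acyclically with pairwise disjoint sets of colours. This is a proper edge colouring of $G$ with
\[
N\le p(1+2\eps)D\le(1+2\eps)(1+\eps)\Delta\le(1+4\eps)\Delta\le2\Delta
\]
colours. A bicoloured cycle cannot lie in a single $G_i$, so it alternates between two of them. By (A.3), its length is at least $2p\ge(80/\eps)\log\Delta$. A second application of Lemma~\ref{lem:recolour} gives
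\[
a'(G)\le(1+4\eps)\Delta+\lceil\eps\Delta\rceil\le(1+6\eps)\Delta . \qedhere
\]
\end{proof}

\end{document}
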